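\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{as}{Assumption}
\newtheorem*{setup}{Setup}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\hb}{\overline{h}}
\newcommand{\pib}{\overline{\pi}}
\newcommand{\pid}{\pi^{\downarrow}}
\newcommand{\piu}{\pi^{\uparrow}}
\newcommand{\llo}{\underline{\lambda}}
\newcommand{\lhi}{\overline{\lambda}}

\title{A Short Proof of Renewal for Nonlinear and\\ Age Dependent Hawkes Processes}
\author{Claude}
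\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Raad showed that nonlinear and age dependent Hawkes processes have renewal times
with polynomial or exponential moments, even when the weight function has unbounded
support. We give a short proof of this theorem. The renewal time is found by repeated
trials, and after a failed trial we wait a fixed time for every point of a dominating
process. One pathwise identity and one martingale inequality then bound the total
waiting time. No auxiliary Markov chain or cluster representation is needed, and a
logarithmic factor drops out of the moment condition on the weight function.
\end{abstract}

\section{Introduction}

\subsection{Hawkes Processes and Renewal}

A Hawkes process is a point process $Z$ in which each point raises or lowers the
chance of later ones. We consider intensities of the form
\[
\lambda_t=\psi\Big(\int_{(0,t)}h(t-s)\,dZ_s+R_t,\ A_t\Big),
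\]
where the signal $R$ represents the past before time $0$ and the age $A_t$ is the time
since the latest point. The linear model is due to Hawkes \cite{Hawkes}, and the
stability theory of the nonlinear model to Br\'emaud and Massouli\'e \cite{BM}.
Dependence on the age, which describes the refractory period of a neuron, was
introduced in \cite{Chev} and studied further in \cite{RDL}.

If $h$ has compact support, the process forgets its past after every long enough gap.
This was used in \cite{CGMT,CCC} to prove limit theorems in the presence of inhibition.
For unbounded support, Graham \cite{Graham} obtained regeneration of the linear process
from its cluster representation, and Raad \cite{Raad} constructed renewal times for the
nonlinear and age dependent processes. Related constructions for discrete chains with
long memory are in \cite{CFF}. A branching construction for nonlinear Hawkes processes
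is the subject of the recent preprint \cite{CL}, whose full text we have not seen. The
proof in \cite{Raad} is the only one known to us in the present generality.

\subsection{Purpose and Results}

Our purpose is to give a simpler proof of the main result of \cite{Raad}, which is
Theorem 3.2 there. Raad's scheme, in the spirit of \cite{AN}, starts at a time when the
influence of the past is below a deterministic envelope. It then makes a trial, which
produces a renewal with a fixed positive probability. After a failure it waits until
the envelope holds again.

Most of the work in \cite{Raad} goes into the length of this wait. It is bounded by a
return time of a random exchange Markov chain, whose moments are found by a Lyapunov
argument, a hitting time identity and an induction. Without a refractory period, the
cluster representation and the Otter--Dwass formula are needed as well.

We keep the trials and change the wait. Let $N$ be a process that controls the number
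of points, and let $\kappa$ exceed its long run rate. After a failure we wait one unit
of time, plus $1/\kappa$ for each point of $N$ since the trial began, including those
that arrive while we wait. This has two effects.
\begin{itemize}
\item When the wait ends, the last $v$ units of time contain at most $\kappa v$ points
of $N$, for every $v$ back to the start of the trial. This restores the envelope.
\item If the successful trial starts after a total time $t$, then
$t=T+(\text{number of points of $N$ so far})/\kappa$, where $T$ is a geometric sum of
i.i.d.\ variables. Since $N$ grows at a rate below $\kappa$, we can solve for $t$.
The law of an individual wait is never needed.
\end{itemize}

The result is Theorem \ref{main}. Since the waiting rule is different, our renewal time
is not the same random variable as Raad's. It has all the properties asserted in
his theorem, including the same law after the renewal. The hypothesis is weaker: for a
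$p$-th moment we need $\int(1+t)^{p+1}\hb(t)\,dt<\infty$, where
$\hb(t)=\sup_{s\ge t}|h(s)|$, while \cite{Raad} needs a further factor $\ln t$.

The trials and the splitting of the driving Poisson measure are Raad's.
Propositions \ref{band} and \ref{trials} and Lemma \ref{split} are versions of his
results, proved again here. For the lemma we use the classical argument behind
Watanabe's characterization of the Poisson process \cite{Wat}, in place of his
approximation in four steps. Domination by a linear or Poisson process is standard
\cite{BM,RDL,CGMT}. The wait is a busy period of a single server queue \cite{Takacs};
the queues in \cite{CGMT,Graham} have infinitely many servers and serve whole clusters.
Times at which all backward averages are small are familiar from Riesz's rising sun
lemma and Pliss's lemma, and they serve as candidate return times in smooth dynamics
\cite{ALP}. What we add is the use of this waiting rule in Raad's scheme, and the
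resulting pathwise bound \eqref{key}.

\section{Notation, Definitions and Assumptions}

A function $\phi\ge0$ on $(0,\infty)$ has \emph{$p$-th moment} if
$\int(1+t)^p\phi(t)\,dt<\infty$, and \emph{exponential moment} if
$\int e^{\varepsilon t}\phi(t)\,dt<\infty$ for some $\varepsilon>0$. The same words
have their usual meaning for random variables. For a measure $\nu$ on $(0,\infty)$ or
$(0,\infty)^2$, we write $\nu_{t+}$ for its part after time $t$, shifted back by $t$.
We put $\inf\emptyset=\infty$.

A PRM is a Poisson random measure on $(0,\infty)^2$ with Lebesgue mean measure. It is a
$\cG_t$-PRM if it is adapted to $(\cG_t)$ and its part after $t$ is independent of
$\cG_t$ for every $t$. Filtrations are replaced by their usual augmentations, which
preserves this property. We use three textbook facts about a $\cG_t$-PRM $\Pi$; see
\cite{Bremaud,IW}.
\begin{itemize}
\item[(P1)] $\E\int H\,d\Pi=\E\iint H(s,z)\,ds\,dz$ for every predictable $H\ge0$.
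\item[(P2)] If $\sigma$ is a stopping time, then given $\sigma<\infty$ the measure
$\Pi_{\sigma+}$ is a PRM independent of $\cG_\sigma$.
\item[(P3)] Let $N$ count the atoms of $\Pi$ under the graph of a predictable, locally
integrable $\mu\ge0$, and let $\theta>0$. Then
$\exp\big(\theta N(0,t]-(e^\theta-1)\int_0^t\mu_s\,ds\big)$ is a nonnegative local
martingale. Hence its supremum exceeds $y$ with probability at most $1/y$.
\end{itemize}

The model is that of \cite{Raad}. It consists of the following objects.
\begin{itemize}
\item Two independent $\cF_t$-PRMs $\pi$ and $\pib$.
\item A Borel weight function $h:\R_+\to\R$, with $\hb(t)=\sup_{s\ge t}|h(s)|$.
\item A measurable rate function $\psi:\R\times\R_+\to\R_+$, increasing in both
variables, such that for $x\le y$ and $a\le b$
\begin{equation}\label{psi}
\psi(y,b)-\psi(x,a)\le L(y-x)+\mathbf 1\{a<b\}\,(c_0+Lx_+)\,g(a).
\end{equation}
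Here $L,c_0>0$, and $g:\R_+\to[0,1]$ is decreasing.
\end{itemize}
With $c_\psi=c_0+\psi(0,0)$, comparison of $(y_+,b)$ with $(0,0)$ gives
\begin{equation}\label{lin}
\psi(y,b)\le c_\psi+Ly_+ .
\end{equation}

\begin{defi}\label{adhp}
Let $A^*_0\ge0$ be $\cF_0$-measurable, and let $R^*$ be an
$\cF_0\otimes\mathcal B$-measurable process with $\E\int_0^t|R^*_s|\,ds<\infty$ for
all $t$. The \emph{age dependent Hawkes process} (ADHP) driven by $\pi$, with initial
age $A_0^*$ and signal $R^*$, is the locally finite point process $Z^*$ that has a
point at $t$ exactly when $\pi$ has an atom $(t,z)$ with $z\le\lambda^*_t$, where
\[
\lambda^*_t=\psi(X^*_t,A^*_t),\qquad X^*_t=R^*_t+\int_{(0,t)}h(t-s)\,dZ^*_s .
\]
The age $A^*_t$ is the time since the last point strictly before $t$, or $A_0^*+t$ if
there is none.
\end{defi}

Existence and uniqueness are recalled in Section \ref{exist}. From now on we are given
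an ADHP $Z^*$ in one of two setups.

\begin{setup}[O]
$L\|h_+\|_1<1$. Here we put $c=c_\psi$, $m=L\|h_+\|_1$ and $\delta=\infty$.
\end{setup}

\begin{setup}[AD]
There are $K\ge0$ and $\delta>0$ such that $\psi(x,a)\le K$ for all $x$ and all
$a\le\delta$. Here we put $c=K$ and $m=0$.
\end{setup}

The influence of the past up to a time $\alpha$ is
\[
R^{(\alpha)}_t=R^*_{\alpha+t}+\int_{(0,\alpha]}h(\alpha+t-s)\,dZ^*_s,\qquad t>0 .
\]

\begin{as}\label{as1}
There are an a.s.\ finite $\cF_t$-stopping time $\alpha_0$ and a deterministic
decreasing function $r$ such that $|R^{(\alpha_0)}_t|\le r(t)$ for all $t>0$.
\end{as}

\begin{as}\label{as2}
(A) For some $p\ge0$, the functions $r$ and $g$ have $p$-th moment and $\hb$ has
$(p+1)$-th moment. (B) The functions $r$, $g$ and $\hb$ have exponential moments.
\end{as}

We always assume (A), and say so when we assume the stronger (B). Fix any
$\kappa>c/(1-m)$, put $C=\kappa+\delta^{-1}$, and define the envelope
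\begin{equation}\label{f0}
f_0(t)=r(t)+\hb(t)+(C+1)\int_t^\infty\hb(s)\,ds,\qquad t>0 .
\end{equation}

\begin{defi}
A finite time $\alpha$ is \emph{good} if $|R^{(\alpha)}_t|\le f_0(t)$ for all $t>0$. A
Borel function $f:(0,\infty)\to\R_+$ is \emph{admissible} if it has $p$-th moment
(exponential moment under (B)) and, for some $u\ge0$,
\begin{equation}\label{adm}
f(t)\ge f_0(t+u)\qquad\text{for all }t>0 .
\end{equation}
\end{defi}

The time $\alpha_0$ is good, and this is all that we use of Assumption \ref{as1}. The
function $f$ will determine the law after the renewal. The one used in \cite{Raad} is
\[
f_\gamma(t)=\big(\gamma(0)+1+\delta^{-1}\big)
\Big(\hb(t)+\int_0^\infty\gamma(s+1)\hb(t+s)\,ds\Big)+r(t),
\]
where $\gamma:\R_+\to\R_+$ is increasing, grows at least logarithmically, and is such
that $\gamma(t+1)\hb(t)$ has $(p+1)$-th moment. These conditions imply ours on $\hb$.
In case (B), the proof in \cite{Raad} relies on $f_\gamma$ having exponential moment
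(Proposition 2.4 there). This is a tacit upper bound on $\gamma$, met for example by
$\gamma(t)=t$, and we read case (B) of \cite{Raad} as including it.

\begin{prop}\label{admissible}
The function $f_0$ is admissible with $u=0$. Under the conditions just described,
$f_\gamma$ is admissible.
\end{prop}

\section{Construction of the Renewal Time}\label{construction}

Fix $D\ge0$ and an admissible $f$, with $u$ as in \eqref{adm}, and put $\Delta=u+D$.
For a PRM $\Pi$, let $\cH(\Pi)$ be the ADHP driven by $\Pi$ with weight $h$, rate
$\psi$, initial age $D$ and signal $t\mapsto-f(t+D)$. Define
\[
F(t)=\begin{cases}c_\psi+Lf_0(t),&0<t\le\Delta,\\
2Lf(t-u)+c_\psi\, g(t-u),&t>\Delta.\end{cases}
\]
This function has $p$-th moment, and exponential moment under (B).

\paragraph{The dominating process.}
Let $N$ count the atoms of $\pi$ after $\alpha_0$ under the graph of $\mu$, where
$\mu_t=K$ in setup (AD), and in setup (O)
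\[
\mu_t=c_\psi+Lf_0(t-\alpha_0)+L\int_{(\alpha_0,t)}h_+(t-s)\,dN_s .
\]

\paragraph{The trials.}
Suppose that the stopping time $\alpha_{n-1}$ is defined and finite. Let $Z^n$ be the
point process that is empty up to time $\alpha_{n-1}+\Delta$ and satisfies
\[
Z^n_{(\alpha_{n-1}+\Delta)+}=\cH\big(\pi_{(\alpha_{n-1}+\Delta)+}\big).
\]
Let $\lambda^n$ be its intensity, which is zero up to time $\alpha_{n-1}+\Delta$. The
$n$-th trial fails at the time $\tau_n$ of the first atom of $\pi$ in the band
\[
\big\{(t,z):\ t>\alpha_{n-1},\ \ \lambda^n_t<z\le\lambda^n_t+F(t-\alpha_{n-1})\big\},
\]
with $\tau_n=\infty$ if there is none. The band has area $\|F\|_1$, so by (P1) it
contains finitely many atoms.

\paragraph{The wait.}
If $\tau_n=\infty$, then $\alpha_n$ and all later times are set to $\infty$. Otherwise
the next trial starts at
\begin{equation}\label{wait}
\alpha_n=\inf\big\{t\ge\tau_n+1:\ N(\alpha_{n-1},t]\le\kappa(t-\tau_n-1)\big\}.
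\end{equation}
All $\tau_n$ and $\alpha_n$ are $\cF_t$-stopping times. We put
\[
\eta=\inf\{n\ge0:\tau_{n+1}=\infty\},\qquad \rho=\alpha_\eta+\Delta .
\]

\paragraph{The filtration.}
On each interval $(\alpha_{n-1},\tau_n]$ let $\llo_t=\lambda^n_t$ and
$\lhi_t=\lambda^n_t+F(t-\alpha_{n-1})$, and let both be zero elsewhere. These processes
are predictable. Let $Z$ count the atoms of $\pi$ under the graph of $\llo$. With
$S=\{(t,z):\llo_t<z\le\lhi_t\}$, define two random measures:
\begin{itemize}
\item $\pid$ consists of the atoms of $\pi$ outside $S$ and the atoms of $\pib$ in $S$;
\item $\piu$ consists of the atoms of $\pi$ in $S$ and the atoms of $\pib$ with
$z>\lhi_t$, each moved from $(t,z)$ to $(t,z-\llo_t)$.
\end{itemize}
Finally let $\cF^*_t=\cF_t\vee\sigma(\piu)$.

\begin{theorem}\label{main}
In either setup, under Assumptions \ref{as1} and \ref{as2}(A), the following hold for
every $D\ge0$ and every admissible $f$.
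\begin{enumerate}
\item The time $\rho$ is a.s.\ finite and is a stopping time of $(\cF^*_t)$.
\item The measure $\pid$ is an $\cF^*_t$-PRM, and $\pid_{\rho+}$ is a PRM independent
of $\cF^*_\rho$. Almost surely $Z^*(\rho-D,\rho]=0$ and
\[
Z^*_{\rho+}=Z_{\rho+}=\cH(\pid_{\rho+}).
\]
Thus $Z^*_{\rho+}$ is independent of $Z^*|_{(0,\rho]}$, and has the law of the ADHP
with weight $h$, rate $\psi$, initial age $D$ and signal $t\mapsto-f(t+D)$.
\item The variable $\rho-\alpha_0$ has $p$-th moment. Under (B) it has exponential
moment.
\end{enumerate}
\end{theorem}

\begin{rem}\label{universal}
The choice $f=f_\gamma$ gives the conclusions of \cite[Theorem 3.2]{Raad} under its
hypotheses. The choice $f=f_0$ needs no function $\gamma$. As in \cite{Raad}, the
construction depends on the initial data of $Z^*$ only through $\alpha_0$ and $r$.
\end{rem}

The theorem follows from four propositions, all proved in Section \ref{proofs}. Their
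pathwise statements hold almost surely. The first says that $N$ controls $Z^*$ and
grows at a rate below $\kappa$.

\begin{prop}\label{growth}
There are a constant $\beta<\kappa$ and a random variable $M\ge0$ with exponential
moment such that, for all $\alpha_0\le s\le t$,
\begin{align}
Z^*(s,t]&\le N(s,t]+1+(t-s)/\delta,\label{dom}\\
N(\alpha_0,t]&\le\beta(t-\alpha_0)+M.\label{lingrowth}
\end{align}
\end{prop}

The second records the two effects of the waiting rule.

\begin{prop}\label{good}
If $\tau_n<\infty$, then $\alpha_n$ is finite and good, and
\begin{equation}\label{identity}
\alpha_n=\tau_n+1+N(\alpha_{n-1},\alpha_n]/\kappa .
\end{equation}
\end{prop}

The last two concern the trials.

\begin{prop}\label{band}
If $\alpha_{n-1}<\infty$, then $Z^*$ and $Z^n$ agree on $(\alpha_{n-1},\tau_n)$.
\end{prop}

\begin{prop}\label{trials}
The number $\eta$ is a.s.\ finite. The sum
$T=\sum_{n=1}^{\eta}(\tau_n+1-\alpha_{n-1})$ has $p$-th moment, and exponential moment
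under (B).
\end{prop}

\section{Applications}

We check that the new renewal time serves the two purposes it has in \cite{Raad}.

\subsection{The Coupling Time}

\begin{prop}
Let two ADHPs with the same $h$ and $\psi$ be driven by $\pi$ and satisfy Assumption
\ref{as1} with the same $\alpha_0$ and $r$. Then they agree after time $\rho$. Hence
the time from $\alpha_0$ until they couple has $p$-th moment, and exponential moment
under (B).
\end{prop}

\begin{proof}
By Remark \ref{universal}, the construction gives the same $\rho$ and $Z$ for both.
Apply Theorem \ref{main}.
\end{proof}

\subsection{Independent Cycles}

\begin{prop}
Take $f=f_0$, $u=0$ and $D>0$. On an extension of the probability space there are times
$\rho=\varrho_0<\varrho_1<\cdots$, with $Z^*(\varrho_i-D,\varrho_i]=0$, such that the
cycles
\[
\big(\varrho_i-\varrho_{i-1},\
Z^*_{\varrho_{i-1}+}|_{(0,\varrho_i-\varrho_{i-1}]}\big),\qquad i\ge1,
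\]
are i.i.d.\ and independent of $\cF^*_\rho$. Their lengths have $p$-th moment, and
exponential moment under (B).
\end{prop}

\begin{proof}
Put $\pi^1=\pid_{\rho+}$ and take a new independent PRM $\pib^1$. Time $0$ is good for
$\cH(\pi^1)$ because $f_0(t+D)\le f_0(t)$. So the theorem applies with the same $f_0$,
with $\alpha_0=0$, and with the natural filtration of $(\pi^1,\pib^1)$. It gives a time
$\rho_1\ge D$ and a PRM $\pi^2$ such that $\cH(\pi^1)_{\rho_1+}=\cH(\pi^2)$, with
$\pi^2$ independent of $(\rho_1,\cH(\pi^1)|_{(0,\rho_1]})$. All of these are functions
of $(\pi^1,\pib^1)$, which is independent of $\cF^*_\rho$. Put
$\varrho_1=\varrho_0+\rho_1$ and repeat with $\pi^2$.
\end{proof}

\section{Discussion}

\subsubsection*{Why the logarithm disappears}
In \cite{Raad} the number of points is bounded separately in each unit interval of the
past. The largest of $j$ such counts grows with $j$, so the bound $\gamma(j)$ must grow
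too. Since $\hb$ is decreasing, it is enough to bound cumulative counts, and for these
a constant rate suffices.

\subsubsection*{What is not addressed}
We do not revisit the limit theorems of \cite{Raad}, or its verification of Assumption
\ref{as1} for the stationary process. Our bound gives cycles of finite mean when $\hb$
has second moment. For the linear process a first moment of $h$ is enough
\cite{Graham}, and our argument does not decide whether this extends to the nonlinear
case.

\section{Proofs}\label{proofs}

\subsection{Proof of the Section 2 Result}

\begin{proof}[Proof of Proposition \ref{admissible}]
For increasing functions $\omega,\gamma\ge0$, the substitution $v=t+s$ gives
\[
\int_0^\infty\omega(t)\int_0^\infty\gamma(s+1)\hb(t+s)\,ds\,dt
\le\int_0^\infty v\,\omega(v)\gamma(v+1)\hb(v)\,dv .
\]
Taking $\omega(t)=(1+t)^p$ or $e^{\varepsilon t}$ gives the stated moments of
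$f_\gamma$ and, with $\gamma\equiv1$, those of $f_0$. Both functions are decreasing and
integrable, hence finite on $(0,\infty)$. For $f_\gamma$, choose $u$ with
$\gamma(u+1)\ge C+1$. Then
\[
f_\gamma(t)\ge r(t)+\hb(t)+(C+1)\int_u^\infty\hb(t+s)\,ds\ge f_0(t+u).\qedhere
\]
\end{proof}

\subsection{Proofs of the Section 3 Results}

\begin{proof}[Proof of Proposition \ref{growth}]
In setup (AD), a point of $Z^*$ after $\alpha_0$ that occurs at age at most $\delta$ is
a point of $N$. The remaining points are more than $\delta$ apart. This gives
\eqref{dom}. In setup (O), suppose that $t>\alpha_0$ is the first point of $Z^*$ that
is not a point of $N$. Since $\alpha_0$ is good,
\[
X^*_t\le f_0(t-\alpha_0)+\int_{(\alpha_0,t)}h_+(t-s)\,dN_s .
\]
By \eqref{lin} we get $\lambda^*_t\le\mu_t$, so $t$ is a point of $N$ after all. Hence
$Z^*\le N$ after $\alpha_0$, and \eqref{dom} holds again.

In both setups, integrating the definition of $\mu$ gives
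\[
\int_{\alpha_0}^t\mu_s\,ds\le c(t-\alpha_0)+L\|f_0\|_1+mN(\alpha_0,t].
\]
Let $e_\theta=(e^\theta-1)/\theta$, which tends to $1$ as $\theta\downarrow0$. Fix
$\theta>0$ so small that $e_\theta m<1$ and
$\beta:=e_\theta c/(1-e_\theta m)<\kappa$. By (P3), the variable
\[
W=\sup_{t\ge\alpha_0}\Big(N(\alpha_0,t]-e_\theta\int_{\alpha_0}^t\mu_s\,ds\Big)
\]
satisfies $P(W>y)\le e^{-\theta y}$. The last two displays give
\[
(1-e_\theta m)\,N(\alpha_0,t]\le e_\theta c(t-\alpha_0)+e_\theta L\|f_0\|_1+W .
\]
This is \eqref{lingrowth} with $M=(e_\theta L\|f_0\|_1+W)/(1-e_\theta m)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{good}]
By induction we may assume that $\alpha:=\alpha_{n-1}$ is good. For $s\ge\alpha$ put
\[
w(s)=N(\alpha,s]-\kappa(s-\tau_n-1).
\]
This function is right continuous, jumps only upwards, and is nonnegative on
$[\alpha,\tau_n+1]$. It tends to $-\infty$ by \eqref{lingrowth}. Therefore $\alpha_n$
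is finite, $w(\alpha_n)=0$, and $w\ge0$ on $[\alpha,\alpha_n]$.

The equation $w(\alpha_n)=0$ is \eqref{identity}. The inequality $w(\alpha_n)\le w(s)$
says that $N(s,\alpha_n]\le\kappa(\alpha_n-s)$. So by \eqref{dom},
\[
Z^*(s,\alpha_n]\le1+C(\alpha_n-s),\qquad\alpha\le s\le\alpha_n .
\]
Let $s_0>s_1>\cdots$ be the points of $Z^*$ in $(\alpha,\alpha_n]$, and put
$\ell=\alpha_n-\alpha\ge1$. Letting $s\uparrow s_j$ gives
$j/C\le\alpha_n-s_j\le\ell$. As $\hb$ is decreasing, for $t>0$ we have
\[
\sum_j|h(\alpha_n+t-s_j)|\le\sum_{0\le j\le C\ell}\hb(t+j/C)
\le\hb(t)+C\int_t^{t+\ell}\hb(s)\,ds .
\]
Since $\alpha$ is good and $\hb(t+\ell)\le\int_t^{t+\ell}\hb(s)\,ds$, we also have
\[
|R^{(\alpha)}_{t+\ell}|\le f_0(t+\ell)
\le r(t)+\int_t^{t+\ell}\hb(s)\,ds+(C+1)\int_{t+\ell}^\infty\hb(s)\,ds .
\]
The two right hand sides add up to $f_0(t)$, and
$R^{(\alpha_n)}_t=R^{(\alpha)}_{t+\ell}+\sum_jh(\alpha_n+t-s_j)$. So $\alpha_n$ is good.
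\end{proof}

\begin{proof}[Proof of Proposition \ref{band}]
The time $\alpha:=\alpha_{n-1}$ is good. Suppose that $t=\alpha+v$ is the first time
after $\alpha$ at which one of $Z^*$ and $Z^n$ has a point and the other has none. We
claim that
\begin{equation}\label{sandwich}
0\le\lambda^*_t-\lambda^n_t\le F(v).
\end{equation}
Given this, the atom of $\pi$ at time $t$ lies in the band, so $t\ge\tau_n$ as required.

If $v\le\Delta$, then $\lambda^n_t=0$ and neither process has a point in $(\alpha,t)$.
So $X^*_t=R^{(\alpha)}_v\le f_0(v)$, and \eqref{sandwich} follows from \eqref{lin}.

If $v>\Delta$, then $\lambda^n_t=\psi(X^n_t,A^n_t)$, where $A^n$ is the age of $Z^n$ and
\[
X^n_t=-f(v-u)+\int_{(\alpha,t)}h(t-s)\,dZ^n_s .
\]
The processes agree on $(\alpha,t)$, and $|R^{(\alpha)}_v|\le f_0(v)\le f(v-u)$. Hence
\[
X^*_t-X^n_t=R^{(\alpha)}_v+f(v-u)\in[0,\,2f(v-u)].
\]
If they have a point in $(\alpha,t)$, their ages at $t$ are equal. If they have none,
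then $A^n_t=v-u\le A^*_t$ and $X^n_t\le0$. In both cases \eqref{sandwich} follows from
\eqref{psi} and the monotonicity of $\psi$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{trials}]
For a PRM $\Pi$, let $\xi(\Pi)$ be the time of its first atom under the graph of $F$.
Then $P(\xi>t)=\exp(-\int_0^tF)$. So $q:=P(\xi<\infty)=1-e^{-\|F\|_1}<1$, and on
$(0,\infty)$ the law of $\xi$ has a density bounded by $F$.

During $(\alpha_{n-1},\tau_n]$, the atoms $(t,z)$ of $\piu$ with
$z\le F(t-\alpha_{n-1})$ are exactly the moved atoms of $\pi$ in the band. Hence
\begin{equation}\label{xi}
\xi_n:=\tau_n-\alpha_{n-1}=\xi(\piu_{\alpha_{n-1}+})
\qquad\text{on }\{\alpha_{n-1}<\infty\}.
\end{equation}
By Lemma \ref{split} and (P2), on this event $\xi_n$ is a copy of $\xi$ independent of
$\cF_{\alpha_{n-1}}$. By Proposition \ref{good}, $\alpha_n$ is finite exactly when
$\xi_n$ is. Successive conditioning gives, for Borel functions $\phi_n\ge0$,
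\[
\E\Big[\prod_{n=1}^k\phi_n(\xi_n);\ \eta=k\Big]
=(1-q)\prod_{n=1}^k\E\big[\phi_n(\xi);\ \xi<\infty\big].
\]
In particular $P(\eta=k)=(1-q)q^k$, so $\eta$ is a.s.\ finite. If $\eta=0$ then $T=0$.
If $\eta=k\ge1$ then $T^p\le k^p\sum_{n\le k}(1+\xi_n)^p$. Therefore
\[
\E[T^p;\ \eta\ge1]\le\sum_{k\ge1}k^{p+1}q^{k-1}\int_0^\infty(1+t)^pF(t)\,dt<\infty .
\]
Under (B), $q_\varepsilon:=\E[e^{\varepsilon(1+\xi)};\xi<\infty]$ tends to $q$ as
$\varepsilon\downarrow0$, by dominated convergence. So
$\E e^{\varepsilon T}=(1-q)\sum_{k\ge0}q_\varepsilon^k$ is finite for small
$\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\textbf{1.} The time $\rho$ is finite by Propositions \ref{good} and \ref{trials}. By
\eqref{xi},
\[
\{\rho\le t\}=\bigcup_{n\ge0}
\big\{\alpha_n\le t-\Delta,\ \xi(\piu_{\alpha_n+})=\infty\big\}.
\]
Each $\alpha_n$ is an $\cF_t$-stopping time and $\piu$ is $\cF^*_0$-measurable, so this
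event is in $\cF^*_t$.

\textbf{2.} The statements about $\pid$ follow from Lemma \ref{split} and (P2). Since
$\tau_{\eta+1}=\infty$, Proposition \ref{band} gives $Z^*=Z^{\eta+1}=Z$ on
$(\alpha_\eta,\infty)$. So $Z^*$ has no point in
$(\alpha_\eta,\rho]\supset(\rho-D,\rho]$, and $Z^*_{\rho+}=Z_{\rho+}$ solves the
equations of $\cH$ driven by $\pi_{\rho+}$, with intensity $\llo_{\rho+\cdot}$. The
measures $\pi$ and $\pid$ have the same atoms under the graph of $\llo$. Thus
$Z_{\rho+}$ also solves these equations driven by $\pid_{\rho+}$, and pathwise
uniqueness gives $Z_{\rho+}=\cH(\pid_{\rho+})$. The independence follows because
$Z^*|_{(0,\rho]}$ is $\cF^*_\rho$-measurable.

\textbf{3.} Subtract $\alpha_{n-1}$ from both sides of \eqref{identity}, sum over
$1\le n\le\eta$, and use \eqref{lingrowth}:
\[
\alpha_\eta-\alpha_0=T+\frac{N(\alpha_0,\alpha_\eta]}{\kappa}
\le T+\frac{\beta(\alpha_\eta-\alpha_0)+M}{\kappa}.
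\]
Since $\beta<\kappa$ and $\alpha_\eta<\infty$, this gives
\begin{equation}\label{key}
\rho-\alpha_0\le\Delta+\frac{\kappa T+M}{\kappa-\beta}.
\end{equation}
The variable $M$ has exponential moment, and $T$ has the moments stated in Proposition
\ref{trials}. The claim follows, by the Cauchy--Schwarz inequality in case (B). No
independence of $T$ and $M$ is needed.
\end{proof}

\section{Appendix}

\subsection{Splitting the Poisson Measures}

\begin{lemma}\label{split}
Let $0\le\llo\le\lhi<\infty$ be predictable, and define $\pid$ and $\piu$ as in Section
\ref{construction}. Then both are $\cF_t$-PRMs, and $\pid$ is an $\cF^*_t$-PRM.
\end{lemma}

\begin{proof}
Both measures are adapted. Applying (P1) to $\pi$ and $\pib$, and using the translation
invariance of $dz$, we see that both satisfy the formula in (P1). Their atoms come from
distinct atoms of $\pi+\pib$, so a.s.\ no two of them occur at the same time.

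Fix $t\ge0$, an event $G\in\cF_t$, and Borel functions
$\phi^\downarrow,\phi^\uparrow\ge0$ that vanish outside a bounded subset of
$(t,\infty)\times(0,\infty)$. With $i$ ranging over $\{\downarrow,\uparrow\}$, put
\[
J_v=\sum_i\int_{\{s\le v\}}\phi^i(s,z)\,d\pi^i(s,z),\qquad
a(s)=\sum_i\int_0^\infty\big(1-e^{-\phi^i(s,z)}\big)\,dz .
\]
The process $J$ has finitely many jumps, each caused by a single atom. So
\[
e^{-J_v}=1-\sum_i\int_{\{t<s\le v\}}e^{-J_{s-}}
\big(1-e^{-\phi^i(s,z)}\big)\,d\pi^i(s,z).
\]
Multiply by $\mathbf 1_G$ and take expectations. The function
$y(v)=\E[\mathbf 1_Ge^{-J_v}]$ satisfies $y(v)=P(G)-\int_t^va(s)y(s)\,ds$, and hence
\[
\E[\mathbf 1_Ge^{-J_\infty}]=P(G)\exp\Big(-\int_t^\infty a(s)\,ds\Big).
\]
The exponential is the joint Laplace functional of two independent PRMs. Thus
$\pid_{t+}$ and $\piu_{t+}$ are PRMs, and $\cF_t$, $\pid_{t+}$, $\piu_{t+}$ are mutually
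independent. The last claim follows because
$\cF_t\vee\sigma(\piu)=\cF_t\vee\sigma(\piu_{t+})$.
\end{proof}

\subsection{Existence and Uniqueness}\label{exist}

We recall the standard argument (compare \cite{BM,RDL}) for integrable $h$ and a
deterministic integrable signal $R$. This covers $\cH$. It also covers $N_{\alpha_0+}$
in setup (O), which has weight $h_+$, rate $c_\psi+Lx_+$ and signal $f_0$.

Two locally finite solutions with the same driving measure have the same intensity at
the first time they differ, which is impossible. This is pathwise uniqueness.

For existence, place the points one at a time. Given the first $k$ points, the
intensity is a known locally integrable function until the next point, which is the
first later atom under its graph. The result is adapted and is a measurable function of
the driving measure. Let $y_k(t)$ be the mean number of the first $k$ points that lie
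in $(0,t]$. By (P1) and \eqref{lin},
\[
y_k(t)\le c_\psi t+L\|R\|_1+L\int_0^th_+(s)\,y_k(t-s)\,ds .
\]
Choose $b\ge1$ with $L\int_0^\infty e^{-bs}h_+(s)\,ds\le1/2$. Then
$\sup_te^{-bt}y_k(t)\le2(c_\psi+L\|R\|_1)$ for every $k$, so the points do not
accumulate.

\end{document}
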